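# Fisher–Hartwig asymptotics for general Toeplitz+Hankel determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic expansion, to all orders and with explicit exponents, for block Toeplitz+Hankel determinants whose two symbols have unrelated jumps and balanced root singularities. No matching, evenness, smallness or winding condition is imposed. Special cases are non-even Fisher–Hartwig symbols in $\det(a_{j-k}+a_{j+k+1})$ and Basor–Tracy asymptotics for block Toeplitz determinants. For scalar jump symbols in the principal range of parameters, the leading coefficient is nonzero exactly when $T(a)+H(b)$ is invertible.

## 1. Introduction

For $N\times N$ matrix functions $a,b$ on the unit circle $\mathbb T$, put $\tilde a(t)=a(1/t)$ and
$$D_n=\det(a_{j-k}+b_{j+k+1})_{j,k=0}^{n-1}.$$
Basor and Ehrhardt [BE1] developed the invertibility theory of $T(a)+H(b)$ under the matching condition $a\tilde a=b\tilde b$. One of their motivations was the asymptotics of $D_n$ for singular symbols. The best previous results on this problem that I know are the following.

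* **Scalar Toeplitz determinants.** Ehrhardt [E1] proved the Fisher–Hartwig conjecture in its full range, and Deift, Its and Krasovsky [DIK] proved the Basor–Tracy conjecture. Kozlowski [K] conjectured an all-order expansion as a sum over all representations of the symbol.
* **Related symbols.** The paper [BE2] treats $b=a$ with jumps, but leaves general jumps at conjugate points open. The paper [DIK] treats even symbols in four classical cases, and [BE3] adds smooth non-even factors. In [BE3], non-even symbols with general singularities are called the "ultimate goal".
* **Unrelated symbols.** Gharakhloo and Its [GI] give a Riemann–Hilbert framework for analytic symbols. For $a=1$ and $\|b\|_\infty<1$, Fedele and Gebert [FG] find $\log D_n$ up to $o(\log n)$. For Hilbert-type matrices, Otte [O] and Gebert and Küttler [GK] reach $O(1)$.
* **Block Toeplitz determinants.** Basor, Ehrhardt and Virtanen [BEV] treat jumps with $|\operatorname{Re}\beta|<1/2$. They describe the full Fisher–Hartwig range and the Basor–Tracy asymptotics as "currently out of reach".

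We treat these settings together. We first prove an expansion to all orders for symbols near the identity. We then show that such an expansion, unlike a leading-order formula, continues analytically to all parameters. Finally, monodromy determines which terms occur.

## 2. Results

Fix a nonempty finite set $\Sigma=\overline\Sigma\subset\mathbb T$. Let $\mathcal P$ be the space of matrix functions that are $C^\infty$ up to the endpoints on each arc of $\mathbb T\setminus\Sigma$. Write $f(\tau\pm)=f(\tau e^{\pm i0})$ and $[f]_\tau=f(\tau+)-f(\tau-)$. Put
$$\eta_\tau=1-t/\tau,\qquad \xi_\tau=1-\tau/t,\qquad u_\tau^x=\eta_\tau^x\xi_\tau^{-x}.$$
For diagonal matrices $A=(A_\tau)_{\tau\in\Sigma}$, let $\xi^A=\prod_\tau\xi_\tau^{A_\tau}$, and define $\eta^A$ and $u^A$ likewise.

A **datum** is a quadruple $(a_0,b_0,A,B)$ with $a_0,a_0^{-1},b_0\in\mathcal P$ and $A_\tau,B_\tau$ diagonal. For integrability we require $\operatorname{Re}(x+y)>-1$ for all diagonal entries $x$ of $A_\tau$ and $y$ of $B_\tau$ or $B_{\bar\tau}$. Its symbols are
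$$a=\xi^A a_0\,\eta^B,\qquad b=\xi^A b_0\,\widetilde{\eta^B}.$$
The choice $A=B=0$ gives all piecewise smooth pairs with $a$ invertible. For $N=1$ we also obtain all pairs with integrable root singularities $|t-\tau|^{2\alpha_\tau}$ in $a$ and $|t-\tau|^{2\alpha'_\tau}$ in $b$ that are *balanced*: $\alpha_\tau+\alpha_{\bar\tau}=\alpha'_\tau+\alpha'_{\bar\tau}$.

Put $c=u^{-A}a_0u^B$ and $\Delta_\tau(\gamma)=a_0(\tau-)e^{-i\pi\gamma}-a_0(\tau+)e^{i\pi\gamma}$. Consider the equations
$$\det\begin{pmatrix}\Delta_\tau(\gamma)&[b_0]_\tau\\ [b_0]_{\bar\tau}&\Delta_{\bar\tau}(\gamma)\end{pmatrix}=0\quad(\tau\ne\pm1),\qquad
\det\big(\Delta_\tau(\gamma+\tfrac12)+\tau[b_0]_\tau\big)=0\quad(\tau=\pm1).\tag{1}$$
Each has $2N$ roots, counted with multiplicity, modulo its *period*. The period is $1$ for the first equation and $2$ for the second.

A **representation** $\rho$ consists of unordered lists $\beta_\tau\in\mathbb C^N$ and $\gamma_\tau=\gamma_{\bar\tau}\in\mathbb C^{2N}$, regarded as diagonal matrices, such that:

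1. $e^{2\pi i\beta_\tau}$ lists the eigenvalues of $c(\tau+)^{-1}c(\tau-)$, and $\det c=e^V\prod_\tau u_\tau^{\operatorname{tr}\beta_\tau}$ with $V$ continuous on $\mathbb T$;
2. $\gamma_\tau$ lists the roots of (1), and $\operatorname{tr}\gamma_\tau=\varkappa_\tau+\varkappa_{\bar\tau}$, where $\varkappa_\tau=\operatorname{tr}(\beta_\tau+A_\tau-B_\tau)$.

The last identity holds automatically modulo the period, by Vieta's formula. Thus representations exist, and they are the translates of any one of them by a lattice $\mathcal L$. Define $G_\rho=\exp\frac1{2\pi}\int_0^{2\pi} V(e^{i\theta})\,d\theta$ and
$$\Omega_\rho=\sum_{\tau\in\Sigma}\Big(\tfrac12\operatorname{tr}(A_\tau^2+B_\tau^2-\beta_\tau^2)-\tfrac14\operatorname{tr}\gamma_\tau^2\Big)+\frac N8\,|\Sigma\cap\{\pm1\}|.\tag{2}$$
The modulus $|G|=|G_\rho|$ does not depend on $\rho$, and $\operatorname{Re}\Omega_\rho\to-\infty$ along $\mathcal L$. Call $\rho$ **dominant** if it maximizes $\operatorname{Re}\Omega_\rho$.

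**Theorem 1.** For every datum there are polynomials $p_{\rho,k}$ such that
$$D_n\sim\sum_\rho G_\rho^n\,n^{\Omega_\rho}\sum_{k\ge0}\frac{p_{\rho,k}(\log n)}{n^k}.$$
That is, for every $\ell$, the terms with $\operatorname{Re}\Omega_\rho-k\ge-\ell$ give $D_n$ up to $O(|G|^nn^{-\ell})$.

Call $\rho$ **nonresonant** if:

* (i) within each list, entries congruent modulo the period (which is $1$ for $\beta_\tau$) are equal;
* (ii) no other representation $\rho'$ has $G_{\rho'}=G_\rho$ and $\Omega_{\rho'}-\Omega_\rho\in\{0,1,2,\dots\}$.

Such a representation continues uniquely to nearby data and remains nonresonant.

**Theorem 2.** If $\rho$ is nonresonant, then $p_{\rho,0}$ is a constant $E_\rho$. It is holomorphic on finite-dimensional affine families of data, and it does not vanish identically on any neighbourhood in the space of data. In particular, if all dominant representations are nonresonant, then for some $\varepsilon>0$
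$$D_n=\sum_{\rho\ \mathrm{dominant}}G_\rho^n\,n^{\Omega_\rho}\big(E_\rho+O(n^{-\varepsilon})\big).$$

We call the set of all data class (I). In two subclasses fewer terms occur.

**Theorem 3.** Let $a=a_1\prod_\tau|t-\tau|^{2\alpha_\tau}$, where $a_1^{\pm1}\in\mathcal P$ and $\operatorname{Re}\alpha_\tau>-\frac12$. Theorems 1 and 2 hold within each of the following classes, where a representation now means only a choice of $\beta$ as in condition 1 for $c=a_1$.

* **(II)** $b=0$ and $N$ is arbitrary. Here $\Omega=\sum_\tau(N\alpha_\tau^2-\operatorname{tr}\beta_\tau^2)$.
* **(III)** $b=a$ and $N=1$. With $\delta_\tau=\alpha_\tau+\beta_\tau$, and $\delta_\tau=0$ off $\Sigma$,
$$\Omega=\sum_\tau(\alpha_\tau^2-\beta_\tau^2)-\frac12\sum_\tau\delta_\tau\delta_{\bar\tau}-\frac{\delta_1-\delta_{-1}}2 .$$

In class (II), a representation is dominant exactly when the real parts of all its entries differ by at most $1$. If they differ by less than $1$, it is the only dominant one and is nonresonant, so $D_n/(G^nn^\Omega)$ converges. This is the full Fisher–Hartwig range asked for in [BEV]. The boundary case gives the block Basor–Tracy asymptotics.

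Let $P_n$ be the projection onto the first $n$ block coordinates. A sequence of matrices is *stable* if the inverses exist and are bounded for large $n$.

**Theorem 4.** Let $N=1$ and $A=B=0$. Suppose that each entry of some representation has real part of modulus less than half its period. Then $E=\lim D_n/(G^nn^\Omega)$ exists, and the following are equivalent:

1. $E\neq0$;
2. $T(a)+H(b)$ is invertible on $\ell^2$;
3. $P_n(T(a)+H(b))P_n$ is stable.

For matching pairs, [BE1, Cor. 4.3] therefore decides whether $E\ne0$ in this range. For $b=a$, [BE1, Thm. 5.1] gives $E\ne0$ throughout it, including jumps at conjugate points. Since the Hilbert matrix has spectrum $[0,\pi]$, we also get
$$\det\Big(\delta_{jk}+\frac{\cos\pi\gamma}{\pi(j+k+1)}\Big)_{j,k<n}\sim E(\gamma)\,n^{1/8-\gamma^2/2},\qquad E(\gamma)\ne0,\qquad |\operatorname{Re}\gamma|<1 .$$

We do not evaluate $E_\rho$ in closed form. It can vanish for special symbols, and then other terms of Theorem 1 lead. The anomalous exponents of [GK] are of this kind. We also assume more smoothness than [BEV].

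**Conventions for the proofs.** We treat the three classes together, using the sup norm on $a_0$ and $b_0$.

Class (II) consists of the data with $b_0=0$ and $A=B=\alpha I$. There we take $\gamma_\tau=(\beta_\tau,\beta_{\bar\tau})$, or $(\beta_\tau+\frac12,\beta_\tau-\frac12)$ if $\tau=\pm1$.

After transposing the matrix, class (III) consists of the scalar data with $A=0$ and $b_0=\tilde a_0$. There we take $\gamma_\tau=(\varkappa_\tau+\varkappa_{\bar\tau},0)$, or $(2\varkappa_\tau-\frac\tau2,\frac\tau2)$ if $\tau=\pm1$. Its parameters $B,\beta,\varkappa$ at $\bar\tau$ equal $2\alpha_\tau$, $\alpha_\tau-\beta_\tau$, $-\delta_\tau$ in the notation of Theorem 3.

In both classes these lists solve (1), and (2) reduces to the stated formula. In all classes, the quadratic part of $\Omega$ on the lattice is negative definite.

## 3. Analytic continuation of asymptotic expansions

A *scale* is a sequence of pairs $(\zeta_i,\omega_i)\in\mathbb T\times\mathbb C$, with repetitions allowed. Let $V_r$ be the span of the monomials $\zeta^nn^\omega\log^mn$ for which $(\zeta,\omega)$ occurs more than $m$ times among the first $r$ pairs. A sequence *has an expansion in the scale* if, for each $\ell$, it is within $O(n^{-\ell})$ of an element of some $V_r$.

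**Lemma 5.** Let $f_n$ and $\omega_i$ be holomorphic on a connected complex manifold, and let the $\zeta_i$ be constant. Suppose that $|f_n|\le n^C$ for $n\ge2$, locally uniformly. Suppose that, in some chart, $f_n(\lambda)$ has an expansion in the scale $(\zeta_i,\omega_i(\lambda))$ for almost every $\lambda$ in a real cube.

Then it has one for every $\lambda$. Locally, for each $\ell$, the approximant can be chosen holomorphic in $\lambda$, with fixed $r$ and uniform error.

*Proof.* Fix $r$. For each $\zeta$, take the solutions $y$ of
$$\prod_{i\le r,\ \zeta_i=\zeta}(x\partial_x-\omega_i)\,y=0$$
with standard Cauchy data at $x=1$. For $X=2^l$, the sequences $\zeta^ny(n/X)$ form a basis $e_{X,1},\dots,e_{X,r}$ of $V_r$. It is holomorphic in $\lambda$, even where exponents coincide.

Use the norm $\|f\|^2=X^{-1}\sum_{X\le n\le4X}|f_n|^2$. The Gram matrix of this basis converges locally uniformly to a positive definite matrix, because different $\zeta$ become orthogonal. The same holds on $[2X,4X]$. In particular, the coefficients of an expansion are unique.

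The functions
$$v_{r,X}=\frac{\log\|f\wedge e_{X,1}\wedge\dots\wedge e_{X,r}\|}{\log X}=\frac{\log\operatorname{dist}(f,V_r)}{\log X}+o(1)$$
are plurisubharmonic. On compact sets they are at most $C+o(1)$, with $C$ **independent of $r$**. We claim that for every compact $K$ and every $\ell$, there is an $r$ such that $v_{r,X}\le-\ell$ on $K$ for all large $X$.

Suppose not. By hypothesis, $\limsup_Xv_{r,X}\to-\infty$ almost everywhere on the cube as $r\to\infty$. So we can choose $X_r$ such that the functions $v_r=v_{r,X_r}$ are locally uniformly bounded above, tend to $-\infty$ in measure on the cube, and satisfy $\sup_Kv_r>-\ell$.

Apply the Poisson inequality in each variable on a product of half-discs whose diameters lie in the cube. It gives $v_r\to-\infty$ on an open set. But a locally upper bounded sequence of subharmonic functions on a domain either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [H, Thm. 4.1.9]. Chaining charts gives $v_r\to-\infty$ uniformly on $K$. This contradiction proves the claim.

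Now work near a point $\lambda_0$. Define $c_X(\lambda)\in\mathbb C^r$ by requiring $f-c_X\cdot e_X$ to be orthogonal to all $e_{X,i}(\lambda_0)$. Then $c_X$ is holomorphic and $\|f-c_X\cdot e_X\|=O(X^{-\ell})$. Comparison on $[2X,4X]$ gives
$$c_{2X}=Rc_X+O(X^{-\ell}),$$
where the change of basis $R(\lambda)$ is independent of $X$ and has eigenvalues $2^{\omega_i}$.

Choose $\ell'\in(\ell-1,\ell)$ such that no eigenvalue of $R(\lambda_0)$ has modulus $2^{-\ell'}$. Let $\Theta$ be the spectral projection for the eigenvalues of larger modulus. Summing geometric series shows that $R^{-l}\Theta c_{2^l}$ converges uniformly to some $c_\infty$, and that $c_{2^l}=R^lc_\infty+O(2^{-l\ell'})$. Hence $f_n=c_\infty\cdot e_1(n)+O(n^{1/2-\ell'})$. Since $\ell$ was arbitrary, the lemma follows. ∎

## 4. A polynomial bound

Let $P$ be the Riesz projection, $Q=I-P$, and $(Jf)(t)=t^{-1}f(t^{-1})$. Then $T(f)=PfP$ and $H(f)=PfJP$. Put $T_n(f)=P_nT(f)P_n$ and $M_0=T(a_0)+H(b_0)$.

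**Lemma 6.** We have $|D_n|\le|G|^nn^C$ for $n\ge2$, locally uniformly on finite-dimensional families of data.

*Proof.* On each set $\{\tau,\bar\tau\}$ we may add a constant to $A$ and subtract it from $B$, absorbing powers of $u$ into $a_0$. So we may assume that all diagonal entries of $A$ and $B$ have real part greater than $-\frac12$.

Call a sequence of operators $X_n$ *tame* if $\log\det(I+X_n^*X_n)=O(\log n)$. Tameness follows from $\|X_n\|_2^2=O(\log n)$ and is preserved by bounded factors. It is also preserved by stacking operators in a column, since $\det(I+C+C')\le\det(I+C)\det(I+C')$ for $C,C'\ge0$. The inequality
$$|\det(I+X^*Y)|^2\le\det(I+X^*X)\det(I+Y^*Y)$$
then shows that $\det(I+\sum X_i^*Y_i)$ is polynomially bounded for a finite sum with tame $X_i,Y_i$.

Decompose $\ell^2$ using $P_n$, and write $\eta^BP_n=\binom I{Z_2}T_n(\eta^B)$. The last factor has determinant one, so
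$$\det(I+Z_2^*Z_2)=\det T_n(|\eta^B|^2).$$
This is a product of scalar Fisher–Hartwig determinants with purely imaginary jump parameters, and these have power asymptotics [Ba]. The bound is locally uniform, because Heine's integral formula makes the determinant log-convex in $B$. Thus $Z_2$ is tame. Define $Z_1$ in the same way from $(\xi^A)^*$. In terms of the blocks of $M_0$,
$$D_n=\det\big(M_{11}+M_{12}Z_2+Z_1^*M_{21}+Z_1^*M_{22}Z_2\big).$$
Functions in $\mathcal P$ have Fourier coefficients $O(1/|k|)$. Hence $M_{12}^*$ and $M_{21}$ are tame, and $\|T_n(fg)-T_n(f)T_n(g)\|_1=O(\log n)$ for $f,g\in\mathcal P$. Differentiating $T_n(e^{sf})e^{-sT_n(f)}$ in $s$ gives $\|T_n(e^f)-e^{T_n(f)}\|_1=O(\log n)$.

We also have $\|P_nH(b_0)P_n\|_1=O(\log n)$. Indeed, modulo trace class, $H(b_0)$ is a finite combination of the positive matrices $(j+k+1)^{-1}$ and $(j+k+1)^{-2}$, multiplied by diagonal unitaries.

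The invertible elements of $\mathcal P$ form a connected group, since $\Sigma\ne\emptyset$. So $a_0=\prod e^{f_i}$, with $f_i\in\mathcal P$ depending locally continuously on $a_0$. Thus $M_{11}$ differs from $\mathcal E_n=\prod e^{T_n(f_i)}$ by $O(\log n)$ in trace norm, and the difference is a product of two tame sequences. Since $\mathcal E_n^{-1}$ is bounded and $|\det\mathcal E_n|=|G|^n$, the lemma follows. ∎

## 5. Small real data

Each class is a connected open subset of a complex normed space. It carries the antilinear involution
$$(a_0,b_0,A,B)\mapsto(a_0^*,-\tilde b_0^*,\bar B,\bar A)\quad\text{in (I), (II)},\qquad (a_0,B)\mapsto(\bar a_0,-\bar B)\quad\text{in (III)}.$$
Call the fixed points *real*.

Call a datum *small* if it is sufficiently close to the trivial one, where $a_0=I$, $A=B=0$, and $b_0=0$ (or $b_0=1$ in class (III)). A small datum has a principal representation $\rho_0$. All its entries are near $0$, except that $\gamma_{\pm1}$ has $N$ entries near $\frac12$ and $N$ near $-\frac12$.

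**Proposition 7.** Take a small real datum. Suppose that each $e^{2\pi i\beta_\tau}$, and in class (I) each $e^{2\pi i\gamma_\tau}$, has distinct entries. Then $D_n$ has an expansion in terms $G_\rho^nn^{\Omega_\rho-k}\log^mn$ with $k\in\mathbb Z$. The terms attached to $\rho_0$ are $EG_{\rho_0}^nn^{\Omega_{\rho_0}}$, with $E\ne0$, and terms with $k\ge1$.

The proof occupies the rest of this section, in which $\beta,\gamma,G,\Omega$ refer to $\rho_0$.

### 5.1. Local structure of Wiener–Hopf factors

Let $f\in\mathcal P$ be uniformly positive definite, and suppose that each $f(\tau+)^{-1}f(\tau-)$ has simple spectrum. Spectral factorization gives $f=f_-f_+$, with $f_+^{\pm1}\in H^\infty$ and $f_-^{\pm1}\in\overline{H^\infty}$. We claim that the factors are smooth off $\Sigma$, and that near $\tau$
$$f=F'u_\tau^{\nu}F,\qquad f_+=g\,\eta_\tau^{\nu}F,\qquad f_-=F'\xi_\tau^{-\nu}g^{-1}.\tag{3}$$
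Here $F,F',g$ are smooth and invertible, $\nu(t)$ is smooth and diagonal, and $\nu(\tau)$ is purely imaginary.

Extend the two branches $f^\pm$ of $f$ smoothly across $\tau$, and diagonalize $(f^+)^{-1}f^-=F^{-1}e^{2\pi i\nu}F$. The eigenvalues at $\tau$ are positive, so we can take $\nu(\tau)$ imaginary. The two branches of $F'=fF^{-1}u_\tau^{-\nu}$ agree, so $F'$ is smooth.

The spaces $H^\infty+C^\infty$ and $\overline{H^\infty}+C^\infty$ are algebras with intersection $C^\infty$. Extend $\nu$ smoothly to $\mathbb T$. Then $\eta_\tau^{-\nu}$ lies in the first algebra: replacing $\nu$ by its Taylor polynomial of degree $\ell$ writes it as an $H^\infty$ function times a $C^\ell$ function, for every $\ell$. Similarly, $\xi_\tau^{-\nu}$ lies in the second. After multiplication by a cutoff,
$$g:=f_+F^{-1}\eta_\tau^{-\nu}=f_-^{-1}F'\xi_\tau^{-\nu}$$
lies in both algebras, so it is smooth. Taking $\nu=0$ treats the points off $\Sigma$. This proves (3).

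The same argument applies to the opposite order. For small real data $c$ is positive definite, so
$$c=c_+c_-,\qquad c_+=F'\eta_\tau^{\beta(t)}h^{-1},\qquad c_-=h\,\xi_\tau^{-\beta(t)}F\quad\text{near }\tau.\tag{4}$$
Here $h$ is smooth and invertible, $\beta(\tau)=\beta_\tau$, and $G=\det c_+(0)\det c_-(\infty)$.

### 5.2. An exact formula for $D_{n+1}/D_n$

We invert $M_0$ by the method of [E2]. In class (I), put
$$S=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad X=\begin{pmatrix}a_0&0\\-\tilde b_0&I\end{pmatrix},\quad
\Phi=(S\tilde XS)^{-1}X=\begin{pmatrix}a_0&0\\0&0\end{pmatrix}+\binom{b_0}I\tilde a_0^{-1}\,(-\tilde b_0,\ I).$$
For small real data $\Phi$ is positive definite. This is the reason for our choice of involution.

Let $(x,-v)$ be a null vector of the first matrix in (1). Substitution shows that
$$\big(x,\ b_0(\bar\tau-)x+e^{-i\pi\gamma}a_0(\bar\tau-)v\big)$$
is an eigenvector of $\Phi(\tau+)^{-1}\Phi(\tau-)$ with eigenvalue $e^{2\pi i\gamma}$. For $\tau=\pm1$, use $\gamma+\frac12$ in place of $\gamma$ and $v=-\tau x$. So (3) applies to $\Phi=Z_-Z$. Its exponents $\nu_\tau$ equal $\gamma_\tau$ for $\tau\ne\pm1$, and differ from $\gamma_\tau$ by $\pm\frac12$ entrywise for $\tau=\pm1$.

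Put $Y=XZ^{-1}$ and $S_1=\tilde Y^{-1}SY=\tilde ZSZ_-$. Both $S_1$ and $\tilde S_1=S_1^{-1}$ lie in $\overline{H^\infty}$. Hence $S_1$ is a constant involution, and $SJY=YS_1J$.

Let $\iota=\binom I0$. Given $g\in L^2$, let $f=M_0^{-1}Pg$, so that $a_0f+b_0Jf=g+g_-$ with $Pg_-=0$. Put $w=(f,Jg_-)^T\in H^2$. Then $Xw-\iota g$ is fixed by $SJ$, so $Zw-Y^{-1}\iota g$ is fixed by $S_1J$. Applying $P(I-S_1J)$ gives
$$M_0^{-1}Pg=\iota^TZ^{-1}P(I-S_1J)Y^{-1}\iota g.\tag{5}$$

In the other two classes, factor $a_0=Z_-Z_+$ and omit $\iota$.

* In class (II), (5) holds with $Y=Z_-$, $Z=Z_+$ and $S_1=0$.
* In class (III), $M_0=P(I+J)a_0P$. Then (5) holds for $g\in H^2$, with the even function $Y=Z_-\tilde Z_-$, with $Z=Z_+/\tilde Z_-$, and with $S_1=-1$. This suffices below, because $A=0$.

Following Böttcher–Silbermann and [BE3], put
$$L=T(u^A)^{-1}M_0T(u^{-B})^{-1}.$$
Then $D_n=\det P_nLP_n$. Indeed, for imaginary $A,B$ we have $L=T(\eta^{-A})(T(a)+H(b))T(\xi^{-B})$, with triangular outer factors of unit diagonal. The identity extends analytically in $A$ and $B$. For small data, $\|L^{\pm1}-I\|<\frac12$.

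Let $U=c_-u^{-B}\iota^TZ^{-1}$ and $V=Y^{-1}\iota u^Ac_+$, so that $UV=I$. By (5),
$$T(c_-)L^{-1}T(c_+)=PU(I-Q-PS_1J)VP=I-K,$$
where $K=(H(U)+T(U)S_1)H(\tilde V)$. Deleting the first $n$ block rows and columns of $K$ gives
$$K_n=\big(H(t^{-n}U)+T(t^{-n}U)S_1\big)H(t^{-n}\tilde V).\tag{6}$$
By triangularity, $I-K_n=T(c_-)L_n^{-1}T(c_+)$, where $L_n$ is the Schur complement of $P_nLP_n$ in $L$. Hence $(I-K_n)^{-1}$ is uniformly bounded, and
$$\frac{D_{n+1}}{G\,D_n}=\det\big[(I-K_n)^{-1}\big]_{00}.\tag{7}$$
This is a ratio form of the Geronimo–Case–Borodin–Okounkov identity.

By (3) and (4), $U(\tau e^{i\theta})$ has one-sided, termwise differentiable expansions in $|\theta|^{-\mu+k}\log^m|\theta|$ with $0\le m\le k$. The function $V$ has the same with $+\mu$. The purely imaginary numbers $\mu$ at $\tau$ are
$$\beta_{\tau,i}+\nu_{\tau,j}\ \text{ in (I)},\qquad 2\beta_{\tau,i}\ \text{ in (II)},\qquad \beta_\tau+\varkappa_\tau+\varkappa_{\bar\tau}\ \text{ in (III)}.$$
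In class (II) we use that $c=a_0$, so the matrices $F$ in (3) and (4) cancel. The standard asymptotics of Fourier integrals now give, as $l\to+\infty$,
$$U_l\sim\sum C\,\tau^{-l}l^{\mu-1-k}\log^ml,\qquad V_{-l}\sim\sum C\,\tau^{l}l^{-\mu-1-k}\log^ml\qquad(m\le k).\tag{8}$$

Let $\mathcal G$ be the group generated by the ratios of two sequences $\tau^nn^{-\mu}$. All its elements are unimodular. By (2), for each $\epsilon\in\mathcal G$,
$$G^nn^\Omega\epsilon(n)=G_\rho^nn^{\Omega_\rho+k}\quad\text{for some representation }\rho\text{ and some }k\in\mathbb Z.\tag{9}$$
To see this in class (I), let each factor $\tau^nn^{-\beta_{\tau,i}-\nu_{\tau,j}}$ increase $\beta_{\tau,i}$ and $\gamma_{\tau,j}$ by one period. In the other classes, let it increase $\beta_{\tau,i}$ by one. The number $k$ is an integer because $m^2\equiv m\pmod 2$ and the total number of shifts, counted with sign, is zero.

### 5.3. Expanding the action of $K_n$

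Let $\mathcal H$ consist of the families $\phi=(\phi_\tau)_{\tau\in\Sigma}$ of vector functions on $[0,\infty)$ whose derivatives of all orders $\ge0$ lie in $L^2$. Put
$$(\Pi_n\phi)_j=n^{-1/2}\sum_\tau\tau^{-j}\phi_\tau(j/n),\qquad j\ge0.$$
Then $\|\Pi_n\phi\|\le C(\|\phi\|_2+\|\phi'\|_2)$ and $\|\Pi_n\phi\|\to\|\phi\|_2$.

Call a sequence of vectors *expandable* if, up to $O(n^{-\ell})$ for every $\ell$, it is a finite sum of terms
$$\epsilon(n)\,n^{-k}\log^mn\;\Pi_n\phi,\qquad \epsilon\in\mathcal G,\quad 0\le m\le k,\quad\phi\in\mathcal H.$$
Its *leading part* is the sum $\sum\epsilon(n)\phi$ over the terms with $k=0$. It is unique by Section 3.

**Claim.** The operators $K_n$ preserve expandability. They act on leading parts by an operator $k_n$ that is a finite $\mathcal G$-combination of bounded operators on $L^2$. If $e_0v$ denotes the sequence with $v$ in position $0$, then $n^{1/2}K_ne_0v$ is expandable. Its leading part is the limit of $k_n\phi$ as each $\phi_\tau$ runs through an approximate identity at $0$ times $v$.

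*Proof.* We use the Euler–Maclaurin–Boole formula: for $|\zeta|=1$,
$$\frac1n\sum_{l\ge0}\zeta^l\psi(l/n)=\delta_{\zeta,1}\int_0^\infty\psi+\sum_{k=1}^{\ell}\frac{c_k(\zeta)\,\psi^{(k-1)}(0)}{n^k}+O\big(n^{-\ell}\|\psi^{(\ell)}\|_1\big).$$
By (8), up to $O(n^{-\ell})$ in Hilbert–Schmidt norm, $H(t^{-n}\tilde V)$ is a finite sum of matrices with entries
$$\tau^nn^{-\mu-k}\log^mn\cdot\frac{\tau^{j+l}}n\,q\Big(\frac{j+l}n\Big),\qquad |q^{(r)}(x)|\le\frac{C_r}{1+x}.$$
Apply one of them to $\Pi_n\phi$, and use the summation formula with $\psi(x')=q(x+x')\phi_{\tau'}(x')$ and $x=j/n$. The integral term lies in $\mathcal H$ by Hilbert's inequality. The boundary terms are multiples of derivatives of $q$, which also lie in $\mathcal H$. The remainder is at most
$$Cn^{-\ell}\sum_{r\le\ell}\int_0^\infty\frac{|\phi^{(r)}(x')|}{1+x+x'}\,dx'.$$
This is $n^{-\ell}$ times a decreasing $L^2$ function of $x$, so it contributes $O(n^{-\ell})$ in $\ell^2$. The same argument treats $H(t^{-n}U)$, with factors $\tau^{-n}n^\mu$.

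For $T(t^{-n}U)$, split $\phi$ into a part supported in $[0,\frac12]$ and a part vanishing near $0$. On the first part the entries $U_{n+j-l}$ have index at least $n/2+j$, so the preceding argument applies.

For the second part, extend $\phi$ by zero and put $\hat\phi(y)=\int\phi(x) e^{ixy}dx$. For every bounded $f$ we have the exact formula
$$T(f)\Pi_n\phi=\Pi_n\psi,\qquad \hat\psi_\tau(y)=f(\tau e^{iy/n})\,\hat\phi_\tau(y).\tag{10}$$
So $T(t^{-n}U)\Pi_n\phi$ is the sample of the family $\tau^{-n}\psi_\tau(1+x)$ for $f=U$. Insert the expansion of $U(\tau e^{i\theta})$ through order $\ell$. Its remainder is $O(|\theta|^{\ell+1/2})$ for all real $\theta$, and so contributes $O(n^{-\ell})$. Each term is a Fourier multiplier preserving the Sobolev condition, and carries a factor $\tau^{-n}n^{\mu-k}\log^mn$.

Composing the two factors of (6) proves the first two assertions. For the last one, $H(t^{-n}\tilde V)e_0v$ is given directly by (8), and $\int q(\cdot+x')\phi(x')\,dx'\to qv$ in $L^2$ along the approximate identity. ∎

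### 5.4. The leading operator

We use a scaling limit of the kind familiar from the Roch–Silbermann symbol calculus recalled in [BE1]. Define $\bar\Pi_n$ like $\Pi_n$, with point values replaced by means over $[j/n,(j+1)/n]$. These operators are uniformly bounded on $L^2(\mathbb R_+)^\Sigma$ and asymptotically isometric. They agree with $\Pi_n$ up to $o(1)$ on $\mathcal H$.

Write $X^\flat$ for an operator satisfying $X\bar\Pi_n\phi-\bar\Pi_nX^\flat\phi\to0$ for all $\phi$. It suffices to check this for $\phi\in C_c^\infty(0,\infty)$. Where defined, $X\mapsto X^\flat$ is a contractive homomorphism.

Let $W(\cdot)$ denote Wiener–Hopf operators on $\mathbb R_+$. For $f\in\mathcal P$, (10) shows that $T(f)^\flat$ acts in component $\tau$ as the Wiener–Hopf operator with symbol $f(\tau\pm)$ on $\pm y>0$. Also, $(b_0)_l=\sum_\tau[b_0]_\tau\tau^{-l}/(2\pi il)+O(l^{-2})$ gives
$$(H(b_0)^\flat\phi)_\tau(x)=\frac{\bar\tau[b_0]_\tau}{2\pi i}\int_0^\infty\frac{\phi_{\bar\tau}(x')}{x+x'}\,dx'.$$
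Both are Mellin convolutions. On $x^{-s}$, with $\operatorname{Re}s=\frac12$, they act respectively by
$$\frac{f(\tau-)e^{i\pi s}-f(\tau+)e^{-i\pi s}}{2i\sin\pi s}\qquad\text{and}\qquad\frac{\bar\tau[b_0]_\tau}{2i\sin\pi s}.\tag{11}$$
Let $\sigma_L$ be the resulting Mellin symbol of $L^\flat$.

From now on, $F,F',h,\beta$ denote the direct sums over $\tau$ of the values in (4). By (10) and dominated convergence,
$$(I-K)\bar\Pi_n\,hn^\beta\phi-\bar\Pi_n\,hn^\beta\,\mathcal W\phi\to0,\qquad
\mathcal W=W((iy)^{-\beta})\,F(L^\flat)^{-1}F'\,W((-iy)^\beta).$$
Let $I-k_*$ be the compression of $\mathcal W$ to $(1,\infty)$, and identify this interval with $(0,\infty)$ by translation. Uniqueness of leading parts gives
$$k_n=R_nk_*R_n^{-1},\qquad R_n=\bigoplus_\tau\tau^{-n}h_\tau n^{\beta_\tau}.\tag{12}$$
The operator $I-k_*$ is invertible. Indeed, the outer factors of $\mathcal W$ are triangular with triangular inverses, and $\|(L^\flat)^{-1}-I\|<1$.

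These outer factors are fractional integrals of imaginary order. Hence $x^{-\beta}\mathcal Wx^\beta$ is the Mellin convolution with symbol
$$\sigma(s)=\frac{\Gamma(s-\beta)}{\Gamma(s)}\,F\sigma_L(s)^{-1}F'\,\frac{\Gamma(1-s+\beta)}{\Gamma(1-s)}.$$
As $\operatorname{Im}s\to\pm\infty$, $\sigma_L$ tends exponentially to $\bigoplus c(\tau\pm)=F'e^{\mp i\pi\beta}F$. By the reflection formula, $\sigma-I$ decays exponentially in a strip around $\operatorname{Re}s=\frac12$. So $k_*$ has a smooth kernel and maps $L^2$ into $\mathcal H$.

Let $r(x,x')$ be the kernel of $(I-k_*)^{-1}k_*$. We claim that
$$\operatorname{tr}r(1,1)=-\frac1{2\pi}\int_{\mathbb R}\log\det\sigma(\tfrac12+iy)\,dy=\Omega.\tag{13}$$

In the variable $v=\log x$, the conjugated operator $I-k_*$ is an invertible Wiener–Hopf operator. Let $r_0$ be its resolvent kernel. Its Gohberg–Krein factorization $\sigma=\sigma_-\sigma_+$, in the variable $y$, has
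$$\sigma_+^{-1}(y)=I+\int_0^\infty r_0(v,0)e^{ivy}\,dv.$$
Thus $\operatorname{tr}r(1,1)=\operatorname{tr}r_0(0,0)=-\lim_{y\to+\infty}y\log\det\sigma_+(iy)$. Cauchy's formula gives the first equality in (13).

For the second, write $C(x)=2\cos\pi(iy+x)$ and $C_2(x)=2\cos\frac\pi2(iy+x)$. By (1), (11) and the reflection formula,
$$\frac1{\det\sigma}=\prod_{\tau,i}\frac{C(-\beta_{\tau,i})}{C(A_{\tau,i})\,C(-B_{\tau,i})}\ \prod_{\operatorname{Im}\tau>0,\ j}C(\gamma_{\tau,j})\ \prod_{\tau\in\Sigma\cap\{\pm1\},\ j}C_2(\gamma_{\tau,j}).$$
There is no extra constant, because the trace condition on $\gamma$ makes the right side tend to $1$. As $R\to\infty$,
$$\int_{-R}^R\log C(x)\,dy=\pi R^2+\frac\pi{12}-\pi x^2+o(1),\qquad
\int_{-R}^R\log C_2(x)\,dy=\frac{\pi R^2}2+\frac\pi6-\frac{\pi x^2}2+o(1).$$
These follow by differentiating in $x$ and evaluating at $x=0$. The $R^2$ terms cancel in the sum, and what remains is $2\pi\Omega$. This proves (13).

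### 5.5. End of the proof of Proposition 7

The operator $k_*$ couples only the components $\tau$ and $\bar\tau$, and in class (II) it is diagonal. In the other classes the numbers $\mu-\beta$ are the same at $\tau$ and $\bar\tau$. So by (12), $(I-k_n)^{-1}$ is a finite $\mathcal G$-combination of operators preserving $\mathcal H$.

For $\phi\in\mathcal H$, the error
$$(I-K_n)\Pi_n(I-k_n)^{-1}\phi-\Pi_n\phi$$
is therefore expandable, with zero leading part. Repeating this correction and using the uniform bound on $(I-K_n)^{-1}$, we see that $(I-K_n)^{-1}$ preserves expandability. Apply this to $n^{1/2}K_ne_0v$ and take the entry in position $0$:
$$\big[(I-K_n)^{-1}\big]_{00}\sim I+\frac1n\sum_{\tau,\tau'}R_{n,\tau}\,r_{\tau\tau'}(1,1)\,R_{n,\tau'}^{-1}+\sum_{k\ge2}C\,\epsilon(n)\frac{\log^mn}{n^k}.$$
By (7) and (13), $\log(D_{n+1}/(GD_n))$ consists of $\Omega/n$, terms $C\epsilon(n)/n$ with a nontrivial phase $(\tau'/\tau)^n$, and terms with $k\ge2$. Euler–Maclaurin–Boole summation gives
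$$\log D_n\sim n\log G+\Omega\log n+\log E+\sum_{k\ge1}C\,\epsilon(n)\frac{\log^mn}{n^k}.$$
Exponentiating and using (9) proves the proposition. ∎

## 6. Proof of Theorems 1–3

Call a datum *regular* if the eigenvalues in condition 1 are simple and, in class (I), the roots of (1) are simple modulo the period. Irregular data form the zero set of a holomorphic discriminant. Ordered representations continue along paths of regular data, and continuation commutes with translation by $\mathcal L$.

**Lemma 8.** Every translation in $\mathcal L$ is the monodromy of a loop of regular data.

*Proof.* Start with $A=B=0$ and a diagonal $a_0$ with generic jumps. In class (I), take $b_0=0$. Below, $s$ runs from $0$ to $\pm1$ along a complex path avoiding the discrete set of irregular values.

Let $m_\tau$ be integer diagonal matrices with $\sum\operatorname{tr}m_\tau=0$. Multiply $a_0$ by $\prod u_\tau^{sm_\tau}$. At $s=1$ this factor is smooth and its determinant has winding number zero. It can therefore be contracted to $I$ through smooth invertible functions, which does not change the exponents. This loop adds $m$ to $\beta$, and settles classes (II) and (III).

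In class (I), it remains to move $\gamma$ with $\beta$ fixed. The diagonal entries of $\Delta_\tau(\gamma)$ are nonzero multiples of $\sin\pi(\gamma-\beta_{\tau,i})$. Let $e_{ij}$ be the matrix units.

For $\tau\ne\pm1$, take $[b_0]_\tau=ze_{ij}$ and $[b_0]_{\bar\tau}=ze_{ji}$. The two affected roots satisfy
$$\sin\pi(\gamma-\beta_{\tau,i})\,\sin\pi(\gamma-\beta_{\bar\tau,j})=Cz^2,\qquad C\ne0.$$
Choose $z$ continuously so that they move by $(s,-s)$. At $s=\pm1$ we return to $z=0$. These moves generate all integer vectors with sum zero.

For $\tau=\pm1$, each index $i$ carries the two roots $\beta_{\tau,i}\pm\frac12$. The jump $ze_{ii}$ gives $\cos\pi(\gamma-\beta_{\tau,i})=Cz$, and moves them by $(s,-s)$. The jump $z(e_{ij}+e_{ji})$ gives
$$\cos\pi(\gamma-\beta_{\tau,i})\,\cos\pi(\gamma-\beta_{\tau,j})=Cz^2,$$
and moves the four roots by $(s,s,-s,-s)$. These loops generate all integer vectors with sum zero whose two entries at each index have equal parity. The first loop moved both roots at index $i$ by $m_{\tau,i}$, so the remaining translation is of this form. ∎

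Fix a datum $\mathfrak s$. Choose a finite-dimensional complex subspace, invariant under the involution, whose intersection with the class has a component $\Lambda$ containing:

* $\mathfrak s$ and the trivial datum;
* a datum with the distinctness property of Proposition 7;
* polygonal versions of the loops of Lemma 8 for a set of generators of $\mathcal L$.

This is possible because the class is polygonally connected. The regular part of $\Lambda$ is connected. Let $\hat\Lambda$ be its universal cover, based at a small real regular point.

The principal representation continues holomorphically to $\hat\Lambda$. By Lemma 8, its values on each fibre include every representation of the underlying datum. By Lemma 6, $f_n=D_n/G_{\rho_0}^n$ is locally uniformly polynomially bounded on $\hat\Lambda$.

Consider scales made of the pairs $(G_\rho/G_{\rho_0},\,\Omega_\rho-k)$, $k\in\mathbb Z$, each repeated infinitely often. Say that $\rho$ is *restricted* if its pairs with $k<0$ are removed and its pair with $k=0$ is kept only once. Let $\mathcal S_\rho$ be the scale in which only $\rho$ is restricted. Let $\mathcal S$ be the scale in which all representations are restricted.

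**Step 1.** Proposition 7 gives an expansion in $\mathcal S_{\rho_0}$ almost everywhere on a real cube. Lemma 5 extends it to all of $\hat\Lambda$. Hence every regular datum in $\Lambda$ has an expansion in $\mathcal S_\rho$ for *every* $\rho$.

**Step 2.** For $0\ne m\in\mathcal L$, the function $\Omega_{\rho+m}-\Omega_\rho$ is not constant on $\hat\Lambda$. Indeed, the loop with monodromy $m$ changes it by twice the negative definite quadratic part of $\Omega$ at $m$. So outside a countable union of hypersurfaces, no two $\Omega_\rho$ differ by an integer.

At such points, Step 1 and uniqueness of coefficients give an expansion in $\mathcal S$. These points have full measure in a real cube. Lemma 5 therefore gives an expansion in $\mathcal S$ at every regular point.

**Step 3.** If $\mathfrak s$ is irregular, take a disc centred at $\mathfrak s$ whose other points are regular. A substitution $z=w^q$ makes all exponents holomorphic on it. Lemma 5, applied on this disc, gives an expansion at $w=0$ in the limiting scale. This proves Theorem 1.

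**Step 4.** Let $\rho$ be nonresonant. By (i), exactly one representation of the nearby regular data tends to $\rho$. By (ii), its pair with $k=0$ then occurs only once in the limiting scale. Hence $p_{\rho,0}$ is a constant.

Now take any complex line through $\mathfrak s$, again substituting $z=w^q$. Apply Lemma 5 near $w=0$ to the scale that contains this pair once and all other pairs with $k\ge0$ infinitely often. The coefficient $E_\rho$ is the component of a holomorphic approximant at a simple root of the differential equation in Section 3. It is therefore holomorphic in $w$ and, being single-valued, in $z$. Hartogs' theorem gives joint holomorphy. If $\rho$ is the only dominant representation, the same argument shows that
$$D_n/(G_\rho^nn^{\Omega_\rho})\to E_\rho\quad\text{locally uniformly on lines.}\tag{14}$$

Finally, the points of $\hat\Lambda$ where the continued $\rho_0$ is nonresonant form the complement of a locally finite union of hypersurfaces, which is connected. On this set $E_{\rho_0}$ is holomorphic, and it is not identically zero by Proposition 7. Every nonresonant pair $(\mathfrak s,\rho)$ is a limit of such points. This proves Theorem 2.

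The argument covered all three classes, so Theorem 3 is proved as well. ∎

## 7. Proof of Theorem 4

Each entry of the given representation strictly minimizes the modulus of the real part in its congruence class. So this representation is nonresonant and is the only dominant one, and (14) holds. Put $M=T(a)+H(b)$.

We use two classical facts [BS]. First, $T_n(a)$ is stable, because $|\operatorname{Re}\beta_\tau|<\frac12$. Second, a scalar Wiener–Hopf operator is invertible if its symbol is continuous and nonzero on $[-\infty,\infty]$ and the increment of its argument lies in $(-\pi,\pi)$.

**Step 1: $M^\flat$ and its compression to $(0,1)$ are invertible.** Formula (11) did not use smallness. Together with (1) and the hypothesis, it shows that the Mellin symbol of $M^\flat$ is boundedly invertible.

For $\tau=\pm1$, the symbol is a constant multiple of $C_2(\gamma_1)C_2(\gamma_2)/C(0)$. Its argument increases by $-2\pi\operatorname{Re}\beta_\tau\in(-\pi,\pi)$, so the compression is invertible.

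For a conjugate pair, reflect the component $\bar\tau$ onto $(-1,0)$. The compression becomes a piecewise constant multiplier plus a Cauchy kernel $1/(x-x')$, with a coefficient depending only on the signs of $x$ and $x'$. The unitary change of variable given by $x\mapsto2x/(1+x)$ preserves this form. It preserves $(0,1)$ and sends $(-1,0)$ to $(-\infty,0)$.

The $\bar\tau$ block is now a full Mellin convolution, and it is invertible. Its Schur complement is the compression to $(0,1)$ of a scalar Mellin convolution, whose symbol is a constant multiple of
$$\frac{C(\gamma_1)\,C(\gamma_2)}{C(0)\,C(\beta_{\bar\tau})}.$$
The increment of the argument is again $-2\pi\operatorname{Re}\beta_\tau$. This proves Step 1.

**Step 2: a lower bound far from the origin.** We claim there is $\delta>0$ such that, for each fixed $R$ and all large $r$,
$$\|P_nMx\|\ge\delta\|x\|\quad\text{whenever }x=P_nx\text{ is supported in }[r,Rr].$$
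Suppose that unit vectors $x$ violate this along a sequence $r\to\infty$. Pass to a subsequence with $n/r\to\varrho\in[1,\infty]$ and $\bar\Pi_r^*x\rightharpoonup\phi$. Test against $\bar\Pi_r\psi$ for $\psi\in C_c^\infty(0,\varrho)$, using $(M^*)^\flat=(M^\flat)^*$. This gives $\|1_{(0,\varrho)}M^\flat\phi\|\le\delta$. By Step 1 and dilation invariance, $\|\phi\|\le C\delta$.

The kernel $1/(x+x')$ is Hilbert–Schmidt on $(0,\infty)\times(1,R+1)$, and its discretizations converge in that norm. Thus $\|H(b)x\|\to\|H(b)^\flat\phi\|$. Consequently $\limsup\|T_n(a)x\|\le C'\delta$, with $C'$ independent of $R$. For small $\delta$ this contradicts the stability of $T_n(a)$.

**Step 3: a global lower bound.** Choose a real $\chi\in C_c^\infty(-1,1)$ with $\sum_k\chi(v-k)^2=1$. Let $\chi_k$ be multiplication by $\chi(\varepsilon\log(j+1)-k)$. We have $|M_{jl}|\le C/|j-l|$ for $j\ne l$, and the matrix $\big(\log\frac{j+1}{l+1}\big)/(j-l)$ is bounded by Schur's test. Hence
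$$\sum_k\|[M,\chi_k]x\|^2\le C\varepsilon^2\|x\|^2.$$
Take $\varepsilon$ small compared with $\delta$, and apply Step 2 to $\chi_kx$ for all large $k$. Summing over $k$ gives an integer $l$, independent of $n$, such that
$$\|x\|\le C\big(\|P_nMx\|+\|P_lx\|\big)\qquad\text{whenever }x=P_nx.\tag{15}$$
Suppose $M$ is invertible. Unit vectors $x_n=P_nx_n$ with $P_nMx_n\to0$ would tend weakly to zero, contradicting (15). So the finite sections are stable. Conversely, stability implies invertibility by passing to strong limits. This proves $2\Leftrightarrow3$.

**Step 4: the constant.** The data satisfying the hypothesis form an open set, and this set is connected. To see this, write $a=e^f$ with $f=V+\sum\beta_\tau\log u_\tau$. Contract $f$ linearly to $0$, and move $\gamma$ linearly to $(0,0)$ or $(\frac12,-\frac12)$. Equation (1) then prescribes $[b]_{\pm1}$ and the products $[b]_\tau[b]_{\bar\tau}$ continuously. These can be realized by a continuous path of symbols $b$, after first making the two factors of each product equal. At the end $a=1$ and $b$ is continuous, and we contract $b$ to zero.

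Letting $n\to\infty$ in (15) shows that $M$ is semi-Fredholm on this set. By connectedness it is Fredholm of index zero. At the trivial datum, $M=I$ and $E=1$. So by the analytic Fredholm theorem and the identity theorem, there is a closed disc in a complex line, centred at our datum, on which $M$ is invertible and $E\ne0$ except possibly at the centre. By Step 3 and compactness, the finite sections are uniformly stable on the boundary circle.

If $E\ne0$ at the centre, then by (14) $D_n$ has no zeros in the disc for large $n$. The maximum principle for $(P_nMP_n)^{-1}$ gives stability at the centre.

Conversely, stability at the centre makes $D_n$ zero-free on a fixed neighbourhood for large $n$. Hurwitz's theorem and (14) then give $E\ne0$ at the centre. ∎
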